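\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\title{Symmetric facets and Riesz bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz bases, Convex polytopes, Equidecomposability}

\begin{abstract}
We prove that every centrally symmetric convex polytope in $\R^d$ with centrally symmetric facets has a Riesz basis of exponentials. No arithmetic condition is imposed, and the faces of lower dimension need not be symmetric. The proof uses clusters of frequencies to carry out periodization with respect to a succession of different lattices.
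\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A bounded measurable set $S\subset\R^d$ has a \emph{Riesz basis of exponentials} if there is a countable set $\Lambda\subset\R^d$ for which the map
\[
g\mapsto \widehat g\,|_\Lambda,\qquad \widehat g(t)=\int_S g(x)e^{-2\pi i\ip{t}{x}}dx,
\]
is an isomorphism of $L^2(S)$ onto $\ell^2(\Lambda)$. We are interested in the question of which convex bodies have this property.

For orthogonal bases the question goes back to Fuglede \cite{Fug}, and it was settled by Lev and Matolcsi \cite{LM}: a convex body has such a basis exactly when it tiles by translations. A convex tile is a centrally symmetric polytope with centrally symmetric facets, subject to a further restriction on its belts \cite{McM}. Grepstad and Lev showed that for a Riesz basis it is enough to \emph{multi-tile} with a lattice. As a consequence, the restriction on the belts may be exchanged for an arithmetic one.

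\begin{theorem*}[Grepstad and Lev \cite{GL14}]
A centrally symmetric polytope with centrally symmetric facets has a Riesz basis of exponentials, provided that all its vertices belong to a lattice.
\end{theorem*}

\subsection{}
For convex polygons this had been proved by Lyubarskii and Rashkovskii \cite{LR}. The multi-tiling theorem was simplified by Kolountzakis \cite{Kol} and extended to bounded remainder sets in \cite{GL18}, where an arithmetic condition is still present. Kozma and Nitzan \cite{KN15,KN16} treated arbitrary finite unions of axis-parallel boxes.

Debernardi and Lev \cite{DL} removed the lattice hypothesis for \emph{zonotopes}, the convex polytopes whose faces of \emph{all} dimensions are centrally symmetric. Their proof is an induction on the number of segments in a Minkowski sum. For $d\leq3$ it covers every convex, centrally symmetric polytope with centrally symmetric facets, but for $d\geq 4$ it does not.

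On the negative side, the first set with no Riesz basis of exponentials was constructed by Kozma, Nitzan and Olevskii \cite{KNO}. Recently Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} proved that balls in dimension $d\geq2$ and triangles have no such basis. Thus the shape of a convex body can be an obstruction.

\subsection{}
We show that once the facets are symmetric, neither the arithmetic of the vertices nor the shape of the smaller faces matters.

\begin{theorem}\label{thm:main}
Let $S\subset\R^d$ be a convex polytope with nonempty interior. If $S$ and all its facets are centrally symmetric, then $S$ has a Riesz basis of exponentials.
\end{theorem}

This contains the theorem of \cite{DL} and the convex case of the theorem quoted above. By a result of M\"urner \cite{Mur}, the hypothesis holds if and only if $S$ can be cut into finitely many polytopes and reassembled into a cube using translations only. Hence Theorem~\ref{thm:main} can be put as follows.

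\begin{corollary}
A convex polytope which is equidecomposable with a cube by translations has a Riesz basis of exponentials.
\end{corollary}

A classical example is the regular $120$-cell in $\R^4$, whose facets are dodecahedra.

\begin{corollary}
The regular $120$-cell has a Riesz basis of exponentials.
\end{corollary}

Its two-dimensional faces are pentagons, so it is not a zonotope. The results of \cite{GL14,Kol,GL18} do not apply to it either, see Section~\ref{sec:rem}.

\section{Proof}

\subsection{}
We may assume that $d\geq2$, that $S=-S$, and, after a linear change of variables, that $S$ has facets perpendicular to each coordinate axis. The other facets are called \emph{slanted}. A linear form is slanted if it is not a multiple of a coordinate. A set is \emph{rectilinear} if it is a finite union of axis-parallel boxes, and a function is rectilinear if it is a finite linear combination of indicators of such sets. Sets of measure zero are ignored, and rectilinear sets are represented by unions of closed nondegenerate boxes. We will use the following result.

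\begin{theorem*}[Kozma and Nitzan {\cite[Theorem 2]{KN16}}]
A rectilinear subset of a unit cube has a Riesz basis of exponentials with frequencies in $\Z^d$.
\end{theorem*}

For a facet $F$ let $\tau_F$ be twice its center, so that $F-\tau_F=-F$. Consider the equivalence relation generated by $x\sim x-\tau_F$, where $x\in F$ and $F$ is slanted. These translations carry faces to faces. So the difference of two equivalent points lies in the finite set $\cT$ of vectors which translate some face of $S$ onto a face of $S$. In particular, all classes are finite.

Periodization with a lattice containing $\tau_F$ places $F$ against $-F$, and the two boundaries cancel. In general no lattice contains all the $\tau_F$. We first pass to a problem in which several lattices can be used one after another, and in which rectilinear pieces of small total area can be cut out and moved. The lattices will cancel most of the slanted boundary. The remainder will be cut out and matched exactly, and the Kozma--Nitzan theorem will apply to what is left.

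Several ingredients are borrowed: generic cosets from \cite{Kol}, the level sets of a multiplicity function from \cite{KN15}, division by a trigonometric polynomial from \cite{Wal,DL}, and averaging over lattices from Korobov's work on quadrature.

\subsection{}
By a \emph{space} we mean a closed real-linear subspace $H$ of some $L^2(\R^d;\C^r)$, whose elements are supported in a fixed bounded set. Let $\cD$ be the class of matrices whose entries are finite sums of operators of the two forms
\[
g\mapsto c\,g(\cdot+a),\qquad g\mapsto c\,\overline{g(a-\cdot)}\qquad(c\in\C,\ a\in\R^d).
\]
Each of them acts on $\widehat g(t)$ by a real-linear map, separately for each $t$.

A \emph{system} consists of a space $H$ and finitely many rectilinear sets $B_i$, called \emph{targets}. It is \emph{solvable} if there are finitely many scalar-valued $D_i,D_j'\in\cD$ and sets $\Lambda_j\subset\Z^d$ such that
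\[
G\mapsto\big((D_iG)|_{B_i},\ \widehat{D_j'G}\,|_{\Lambda_j}\big)_{i,j}
\]
is an isomorphism of $H$ onto $\bigoplus L^2(B_i)\oplus\bigoplus\ell^2(\Lambda_j)$.

\begin{lemma}\label{lem:rules}
A system is solvable if it becomes solvable after one of the following moves.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item Translate a target, or replace $H$ by $DH$, where $D\in\cD$ is bounded below on $H$.
\item Delete a direct summand $L^2(A)$, where $A$ is a rectilinear subset of a unit cube.
\item Replace a summand $L^2(A)$, $A$ rectilinear, and a target $B$ by $L^2(A\setminus B)$ and $B\setminus A$.
\item If $D\in\cD$ and $G\mapsto (DG)|_B$ maps $H$ onto $L^2(B)$, delete the target $B$ and replace $H$ by the kernel of this map.
\item Replace the graph $\{(G,\Phi G):G\in H_1\}$ of a bounded operator $\Phi$ with closed range by $\ker\Phi\oplus\Phi H_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
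Moves (R1) and (R4) are clear, and (R2) is the Kozma--Nitzan theorem. For (R3), keep the operators which solve the new system, and add $\lambda$ times the component in $L^2(A)$ to the row of $B$. This only adds $\lambda$ times the identity to the block $L^2(A\cap B)\to L^2(A\cap B)$. The complementary block is invertible, so the whole operator is invertible for large $\lambda$.

For (R5), write $G=G_0+\varepsilon G_1$ with $G_0\in\ker\Phi$ and $G_1\perp\ker\Phi$. Then $(G,\varepsilon^{-1}\Phi G)=(G_0+\varepsilon G_1,\Phi G_1)$. So an operator solving the new system, applied to $(G,\varepsilon^{-1}\Phi G)$, is invertible for small $\varepsilon$.
\end{proof}

Let $I=[-\frac14,\frac14]^d$. We say that $H$ is \emph{$n$-solvable} if $H\oplus L^2(I)^n$ is solvable with at most $n$ targets, all equal to $I$. We say that $H$ \emph{reduces to $H'$ at cost $c$} if, for every $n$, $n$-solvability of $H'$ implies $(n+c)$-solvability of $H$. A cost is \emph{bounded} if it is bounded in terms of $d$ alone.

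Two observations will be used repeatedly. First, an unwanted rectilinear summand or target lying in a translate of $I$ can be removed at bounded cost, by (R2) and (R3). Second, given a summand $L^2(X)$ and a target $X$, we can \emph{adjoin} the function $\1_XDG$ to $G$ as a new component. To do so, apply (R4) to $(G,u)\mapsto(u-DG)|_X$.

\subsection{}
We now connect solvability with Riesz bases. Fix $s\geq2$. Consider real differential operators with constant coefficients in two variables, viewed as functionals $f\mapsto\partial f(0)$ on $C^{s+1}$ of a small disk. Let $J_s$ be the space of those of order less than $s$. The next lemma is a real version of a familiar fact on limits of points in the complex plane, cf.\ \cite{Fog}.

\begin{lemma}\label{lem:cluster}
For every space $U$ of homogeneous operators of order $s$, the space $J_s\oplus U$ is a limit of spaces spanned by $\dim(J_s\oplus U)$ evaluations at real points.
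\end{lemma}

\begin{proof}
Let $X\subset\R^2$ be a finite set which imposes independent conditions on polynomials of degree $\leq s$, and lies on no curve of degree $<s$. The measures on $X$ which annihilate all polynomials of degree $<s$ restrict to a space $U(X)$ of functionals on forms of degree $s$. By Taylor's formula, the span of the evaluations on $\varepsilon X$ tends to $J_s\oplus U(X)$ as $\varepsilon\to0$. So it suffices to show that the spaces $U(X)$ of dimension $k$ are dense in the Grassmannian.

Start with the set $X_0$ of nonnegative integer points $(a,b)$ such that $a+b<s$, or $a+b=s$ and $a<k$. Write $(\alpha)_i=\alpha(\alpha-1)\cdots(\alpha-i+1)$. The polynomials $f_i=(\alpha)_i(\beta)_{s-i}$, $k\leq i\leq s$, span those of degree $\leq s$ which vanish on $X_0$. For $a<k\leq c\leq s$, move the point $(a,s-c)$ horizontally by a small amount $v_{ac}$. The leading forms of the polynomials vanishing on the new set $X$ span the annihilator of $U(X)$, and have a basis
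\[
\alpha^i\beta^{s-i}+\sum_{j<k}c_{ji}\,\alpha^j\beta^{s-j}\qquad(k\leq i\leq s).
\]
By Newton interpolation, $c_{ji}$ is to first order a nonzero multiple of the finite difference $\Delta_\alpha^j\Delta_\beta^{s-j}(v\,\partial_\alpha f_i)(0)$, where $v$ is the displacement, regarded as a function on $X_0$. This expression involves only the $v_{ac}$ with $a\leq j$ and $c\leq i$, and the coefficient of $v_{ji}$ is nonzero. Hence all small real matrices $(c_{ji})$ occur. Dilating $X$ horizontally by $\lambda$ multiplies $c_{ji}$ by $\lambda^{i-j}$, so all real matrices occur.
\end{proof}

Let $n$ be a positive integer, to be specified in Section~\ref{sec:end}, and put $s=2^{d+1}(n+1)$. Fix an even $\nu>s$ and let $\Omega=[-\kappa,\kappa]^d$, where $\kappa=\frac\nu2+\frac14$. Dilate the axes so that $S$ has facets in the hyperplanes $x_i=\pm\lambda$, where $\lambda-\kappa$ is a large integer. Near the center of the facet $x_i=\lambda$ choose $a_i\in\Z^d$ with $i$-th coordinate $\lambda-\kappa$. Let $A$ consist of $0$, the points $\pm a_i$, and the standard unit vectors and their negatives. If $\lambda$ is large then $\mes S>\mes\Omega+s$, and
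\begin{equation}\label{eq:A}
A+\Omega\ \text{ is contained in $S$ and meets no slanted facet.}
\end{equation}

Consider the real trigonometric polynomials $q$ with spectrum $A$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, if a morphism from a smooth irreducible complex variety to projective space has image of dimension at least two, then the preimage of a generic hyperplane is reduced and irreducible. There are only countably many lattices $L\supset\Z^d$. So almost every $q$ is irreducible in each of the rings $\C[L]$ of trigonometric polynomials with frequencies in such an $L$. Choose such a $q$ close to $\sin 2\pi t_1$, and translate its argument so that $q(0)=0$ and $\nabla q(0)\neq0$.

Let $\Sigma$ be a small connected neighborhood of $0$ in $\{t\in\R^d:q(t)=0\}$. By irreducibility, an element of $\C[L]$ which vanishes on $\Sigma$ is divisible by $q$. Moreover, for $h\in\C[L]$ and $u\in\R^d$,
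\begin{equation}\label{eq:div}
qh\text{ has spectrum in }S-u\iff h\text{ has spectrum in }\Omega-u.
\end{equation}
This follows from \eqref{eq:A} and from comparing the extreme degrees in each variable.

Let $\cE(X)$ be the real space of those $g\in L^2(X)$ for which $\widehat g$ is real-valued. It is enough to find $\Lambda$ such that $g\mapsto\widehat g|_\Lambda$ maps $\cE(S)$ isomorphically onto real $\ell^2(\Lambda)$. We write $q\cE(\Omega)$ for the subspace of $\cE(S)$ given by $\widehat g=q\widehat h$, $h\in\cE(\Omega)$. It is closed, since $h\mapsto g$ acts on the cosets of $\Z^d$ by finitely many injective matrices.

Choose an analytic immersion $\Gamma$ of a small disk into $\R^d$ with $\Gamma(0)=0$ and $q(\Gamma(\alpha,\beta))=\alpha$. Put
\[
\partial^{ij}f(m)=\partial_\alpha^i\partial_\beta^j f(m+\Gamma(\alpha,\beta))\big|_{\alpha=\beta=0},\qquad m\in\Z^d.
\]
The numbers $\partial^{ij}\widehat g(m)$ are the Fourier coefficients of the $\Z^d$-periodization $\Theta_{ij}g$ of $p_{ij}g$, where $p_{ij}$ is a polynomial of degree $i+j$. The $p_{ij}$ are linearly independent. By the Leibniz rule, $p_{ij}(\cdot+u)-p_{ij}$ is a combination of the other $p_{i'j'}$ with $i'\leq i$, $j'\leq j$. Also
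\begin{equation}\label{eq:jets}
\partial^{0j}(qf)=0,\qquad \partial^{ij}(qf)=i\,\partial^{i-1,j}f\quad(i\geq1).
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $\Lambda_0\subset\{q=0\}$ be a finite union of cosets of a lattice. Suppose that
\[
g\mapsto\big((\partial^{0j}\widehat g\,|_{\Z^d})_{j<s},\ \widehat g\,|_{\Lambda_0}\big)
\]
maps $\cE(S)$ onto real $\ell^2$, with kernel $K$, and that $g\mapsto(\Theta_{0s}g)|_I$ is bounded below on $K/q\cE(\Omega)$. If the space $H_0=\{(\Theta_{0s}g)|_I:g\in K\}$ is $n$-solvable, then $S$ has a Riesz basis of exponentials.
\end{lemma}

\begin{proof}
We first extract copies of $L^2(I)$ from $q\cE(\Omega)$. For $u\in[-\frac12,\frac12]^d$, the number $r(u)$ of points in $\Omega\cap(u+\Z^d)$ equals $(\nu+1)^d$ on $I$, and lies between $\nu^d$ and $(\nu+1)^d-s$ elsewhere. Form a list of $(\nu+1)^d$ functions: first the $p_{ij}$ with $i+j\leq s-2$ in order of degree, then exponentials $e^{-2\pi i\ip{t_k}{x}}$, and last the $s$ polynomials $p_{ij}$ with $i+j=s-1$. Since $\nu>s$, the polynomials are independent on each set $\Omega\cap(u+\Z^d)$. These sets have finitely many shapes. So for generic $t_k$ we have $q(t_k)\neq0$, and for every $u$ the first $r(u)$ functions form a basis on $\Omega\cap(u+\Z^d)$.

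Multiply $h\in L^2(\Omega)$ by each function in the list and periodize. When the first $k-1$ periodizations vanish, the $k$-th ranges exactly over $L^2(\{r\geq k\})$. For each exponential, let $\Lambda_k\subset\Z^d$ give a Riesz basis on this rectilinear set. Define
\[
K_1=\Big\{g\in K:\ \partial^{ij}\widehat g|_{\Z^d}=0\ \ (i\geq1,\ i+j<s),\quad \widehat g=0\text{ on }\bigcup_k(t_k+\Lambda_k)\Big\}.
\]
By triangularity and \eqref{eq:jets}, the new conditions are jointly onto $\ell^2$ already on $q\cE(\Omega)$. Hence $K_1+q\cE(\Omega)=K$, and all the conditions defining $K_1$ in $\cE(S)$ are jointly onto. For the same reason $\Theta=(\Theta_{i,s-i})_{i=1}^s$ maps $K_1\cap q\cE(\Omega)$ isomorphically onto $\cE(I)^s$. We identify this space with $L^2(I)^{s/2}$ by means of $(g_1,g_2)\mapsto g_1+ig_2$.

Next we transfer the solution for $H_0$ to the torus $\R^d/\Z^d$. One summand $u\in L^2(I)$ and one target $I$, with the row $(u-\Theta_{0s}g)|_I$, turn $\Theta_{0s}K$ into $H_0$. Between functions on $I$ only shifts $a\in(-\frac12,\frac12)^d$ have any effect, and they act in the same way on the torus. Each target $I$ can be enlarged to the whole torus, by filling in the complement with translates of $2^d-1$ further summands. This uses at most $2^d(n+1)=s/2$ summands, and we sample the remaining ones on $2\Z^d$. We obtain an isomorphism $\mathcal A$ of $\Theta_{0s}K\oplus L^2(I)^{s/2}$ onto an $\ell^2$-sum $\bigoplus_{m\in\Z^d}\R^{k_m}$. It acts on the $m$-th Fourier coefficients by a real matrix, bounded uniformly in $m$.

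Write $g\in K_1$ as $\varepsilon^{-1}g_0+g_1$, where $g_0$ lies in $K_1\cap q\cE(\Omega)$ and $g_1$ is orthogonal to this subspace. As in the proof of (R5), we see that $g\mapsto\mathcal A(\Theta_{0s}g,\varepsilon\Theta g)$ is an isomorphism on $K_1$ for small $\varepsilon$. At each $m$ it applies a real matrix to the derivatives of $\widehat g$ of order $s$. By surjectivity, the transposes of these matrices are uniformly bounded below. So we may replace the rows by an orthonormal basis of their span $U_m$.

Thus $\cE(S)$ is mapped isomorphically onto real $\ell^2$ by the values of $\widehat g$ on $\Lambda_0$ and on the sets $t_k+\Lambda_k$, together with an orthonormal basis of $J_s\oplus U_m$ applied to $f_m=\widehat g(m+\Gamma(\cdot))$, $m\in\Z^d$. By the Plancherel--P\'olya inequality, $\sum_m\|f_m\|^2_{C^{s+1}}\leq C\|g\|^2$. So the map remains invertible if the spaces $J_s\oplus U_m$ are replaced by uniformly close ones. By Lemma~\ref{lem:cluster} these can be spans of point evaluations, and by compactness of the Grassmannians finitely many configurations of points suffice. Passing to the evaluations themselves is then a uniformly bounded and invertible change of bases.
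\end{proof}

\subsection{}
Next we explain how to cut and move pieces of a function. Linear forms will be normalized as $\ell(x)=x_k-\ip{\theta}{x'}$, where $x'$ denotes the $d-1$ coordinates other than $x_k$. Let $v$ be the $k$-th unit vector, and put
\[
R(\sigma,h)=\{x:|x'|_\infty\leq\sigma,\ |\ell(x)|\leq h\}.
\]
Area on the level sets of $\ell$ is measured in the coordinates $x'$.

A \emph{plate} is a rectilinear approximation of $R(\sigma,h)$ of the following kind. It is the union $P$ of those cubes of the grid $\mu\Z^d+[0,\mu]^d$ whose centers satisfy
\begin{equation}\label{eq:plate}
|x'|_\infty<\sigma,\qquad |x_k-\ip{\theta'}{x'}|<h.
\end{equation}
Here $1/(4\mu)$ and $\sigma/\mu$ are integers, $2\sigma\theta'\in\mu\Z^{d-1}$, $|\theta'-\theta|\leq1$, and we require that $R(\sigma,h/2)\subset P\subset R(\sigma,2h)$. Plates exist for every rational $\sigma>0$ and every $h>0$, and they satisfy $P=-P$. A set has \emph{complexity} at most $m$ if it is obtained from at most $m$ translates of $P$ by unions, intersections and differences.

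\begin{lemma}\label{lem:cut}
Given $\ell$ and $m$, there is $c>0$ with the following property. Let $Y_1,\dots,Y_J$ have complexity at most $m$ with respect to a plate $P\subset R(\sigma,h)$, and let each of them lie in a translate of $R(\sigma,h)$. Suppose that the last component $g$ of every $G\in H$ is supported in $\{|\ell|\leq\omega\}$, and that
\begin{equation}\label{eq:room}
J\sigma^{d-1}\leq c,\qquad J(\omega+Jh)\leq c.
\end{equation}
Then there is a nonempty open set of $(p_1,\dots,p_J)$ for which the sets $Y_j+p_j$ are disjoint subsets of $R(2\sigma,200Jh)$ and, for all scalar $D_j\in\cD$, the component
\[
\sum_j(\1_{Y_j}D_jg)(\cdot-p_j)
\]
can be adjoined to $G$ at bounded cost.
\end{lemma}

\begin{proof}
Start with a summand $L^2(I)$ and a target $I$, both divided into grid cubes. Suppose that at some stage the centers of their cubes form the sets $X$ and $-X$. If $x$ is an extreme point of the convex hull of $X$, then $X\cap(2x-X)=\{x\}$. So by (R1) and (R3) we can remove just the cubes centered at $x$ and $-x$ respectively. We repeat this until exactly the centers in a given symmetric convex set remain. The corresponding union of cubes is thus obtained at cost one, both as a summand and as a target.

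In particular this gives any plate in $I$. It also gives the \emph{rod} defined by the first inequality in \eqref{eq:plate}, and the \emph{sheet} defined by the second. The sheet contains at least $c(\ell)\sigma^{1-d}$ translates of $P$, lying side by side. Translate the sheet so that an unused one lies in the rod at a prescribed height, and apply (R3). This removes just that plate from both. Doing so repeatedly, and then taking the complement in a second rod by (R3), we obtain at bounded cost any \emph{stack} $\bigcup_i(P+s_iv)\subset I$ of at most $c(\ell)\sigma^{1-d}$ disjoint plates, as a summand or as a target.

Each $\1_{Y_j}$ is a linear combination of products of indicators of translates of $P$. Hence there are $J_1\leq m2^mJ$ functions, defined recursively by
\begin{equation}\label{eq:circuit}
u_i=\1_P\,D^{(i)}(g,u_1,\dots,u_{i-1}),\qquad D^{(i)}\in\cD,
\end{equation}
such that each $\1_{Y_j}D_jg$ is a linear combination of their translates. Encode arbitrary $u_i\in L^2(P)$ in the single function $u=\sum u_i(\cdot-100ihv)$ on a stack. Put $\omega_1=\omega+200J_1h$. On $P$, the difference of the two sides of \eqref{eq:circuit} can be written as $\widetilde D^{(i)}(g,u)$, where $\widetilde D^{(i)}\in\cD$ uses only shifts $a$ with $|\ell(a)|\leq\omega_1$. The function $\widetilde D^{(i)}(g,u)$ is supported in $\{|\ell|\leq2\omega_1\}$. Therefore, if we translate it by $10i\omega_1v$ and sum over $i$, only the $i$-th term is present on $P+10i\omega_1v$.

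Take the stack of these plates as a target. Both stacks are available by \eqref{eq:room}. The equations are triangular in the $u_i$, so (R4) applies and adjoins the solution $u$ of \eqref{eq:circuit}.

Finally, choose $p_j$ so that $Y_j+p_j-100jhv$ lies in the interior of $R(2\sigma,2h)$. Repeat the construction with a plate between $R(2\sigma,2h)$ and $R(3\sigma,8h)$, to compute the required combinations of translates of the $u_i$. Then drop $u$ by (R1).
\end{proof}

\subsection{}\label{sec:lat}
We need lattices with flat cells and small discrepancy. Given $\ell$ and a vector $e$ with $\ell(e)\neq0$, introduce the coordinates $z=\ell(x)/\ell(e)$ and $y=x'-ze'$. For positive integers $N,b_i,Q$ put
\[
\xi_i=Ny_i+b_iz\quad(i<d),\qquad\xi_d=Qz,\qquad L=\{x:\xi_1(x),\dots,\xi_d(x)\in\Z\}.
\]
Note that $e\in L$. Call a closed convex polytope, of any dimension, \emph{admissible} if it is an intersection of half-spaces with boundaries parallel to facets of $S$.

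\begin{lemma}\label{lem:lattice}
Let $E\subset\R^d$ be finite and let $\delta>0$. For all large $M$ one can choose $N\in[M,2M]$ and $b_i,Q\in[M^{3d},2M^{3d}]$ so that each $\xi_i(x)$, $x\in E$, is within $\delta$ of an integer, and, as $M\to\infty$,
\begin{equation}\label{eq:count}
\#\big(P\cap(u+L)\big)=N^{d-1}\sum_{j\in\Z}\area\big(P\cap\{z=z(u)+j/Q\}\big)+o(N^{d-1})
\end{equation}
uniformly in $u\in\R^d$ and in admissible $P$ contained in a fixed ball.
\end{lemma}

\begin{proof}
We work in the coordinates $(y,z)$. Repeated use of the divergence theorem gives $|\widehat{\1}_P|\leq Cw$, where
\[
w(\zeta)=\sum\prod_{j=1}^d(1+|\pi_{V_j}\zeta|)^{-1}.
\]
Here $\pi_V$ is the orthogonal projection onto $V$, and the sum runs over the finitely many flags $V_1\subset\dots\subset V_d$ formed by intersections of hyperplanes through $0$ parallel to facets. The sum of $w$ over the integer points in a ball of radius $R$ about $0$ is $O(\log^dR)$.

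The integers whose products with all the coordinates of all $x\in E$ are within $\delta/2$ of $\Z$ form a set with bounded gaps. Choose $N,b_i,Q$ from this set, independently and uniformly in their ranges. The dual lattice $L^*$ consists of the points $(Nm,k)\in\Z^{d-1}\times\Z$ with $k\equiv\ip bm \bmod Q$.

Suppose that one of the first $d-1$ coordinates of $\zeta\in\Z^d$, say the $i$-th, is $a\neq0$. Let $\mathbf d(a)$ be the number of its divisors. The probability that $N$ divides $a$ is $O(\mathbf d(a)/M)$. Given all the variables except $b_i$, the congruence has probability $O(\gcd(a,Q)M^{-3d})$, and the mean of $\gcd(a,Q)$ is $O(\mathbf d(a))$. So $\zeta\in L^*$ with probability $O(\mathbf d(a)^2M^{-1-3d})$. Put $\rho=M^{-6d}$. By the divisor bound, some choice of the parameters satisfies
\begin{equation}\label{eq:w}
Q\sum w(\zeta)\leq M^{-1+o(1)},
\end{equation}
where the sum runs over the points $\zeta\in L^*$ off the last axis with $|\zeta|\leq\rho^{-2}$.

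Now fix $P$ and $u$. Any defining hyperplane of $P$ on which $z$ is constant can be moved midway between two consecutive planes $z=z(u)+j/Q$, without changing the count or the sum in \eqref{eq:count}. Move the other hyperplanes outward, respectively inward, by $\rho$, and convolve the indicator with a smooth probability density of radius $\rho$. This gives a majorant and a minorant of $\1_P$ on $u+L$. Apply Poisson summation to them, noting that $L$ has density $N^{d-1}Q$. The frequencies on the last axis give the main term up to $O(N^{d-1}Q\rho)$. Those with $|\zeta|>\rho^{-2}$ are negligible, and the rest contribute $o(N^{d-1})$ by \eqref{eq:w}.
\end{proof}

Let $r$ be a fixed linear combination of indicators of admissible polytopes. Its integral over a level set of $z$ is a piecewise polynomial function of $z$. If the absolute values of the jumps of this function add up to $a$, then \eqref{eq:count} and Euler's summation formula give
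\begin{equation}\label{eq:disc}
\Big|\sum_{l\in L}r(u+l)-\frac1{\det L}\int r\Big|\leq(a+o(1))N^{d-1}\qquad\text{(a.e.)}
\end{equation}
If $\ell$ is slanted, this holds with $a=0$ uniformly for the indicators of axis-parallel boxes in a fixed ball. Indeed, their section functions are continuous, with derivatives of uniformly bounded variation.

We also need rectilinear fundamental domains for $L$, and for the group $L^\pm$ of maps $x\mapsto\pm x+l$, $l\in L$. Start from the cell $\{|\xi_i|\leq\frac12,\ 1\leq i\leq d\}$, or from its half $\xi_d\geq0$ in the case of $L^\pm$. Given $\varepsilon\leq\frac1{10}$, cover it by $O_\varepsilon(1)$ translates of a plate which lie in its $\varepsilon$-neighborhood with respect to $\max|\xi_i|$. From each orbit keep the lexicographically largest point in the union of these plates. For this order we always take the first coordinate to be one of those in $x'$. Then the comparison of $x$ with $l-x$ is decided by a hyperplane parallel to a flat side of the plate.

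The resulting fundamental domain $\Delta$ has complexity bounded in terms of $d$ and $\varepsilon$. It contains every point of the cell, or half cell, at which all the $\xi_i$ are more than $\varepsilon$ away from $\frac12\Z$. For large $M$ we have
\begin{equation}\label{eq:Delta}
|x'|_\infty\leq2/N,\qquad|\xi_d(x)|\leq 3/5\qquad(x\in\Delta).
\end{equation}

Let $T=O(N^{d-1})$, and choose $l_1,\dots,l_T\in L$ with $\xi_d(l_i)=i$ and $|l_i'|_\infty\leq1/N$. The sets $\Delta+l_i$ lie in a single plate $X\subset I$ of thickness $O(T/Q)$. Given a scalar-valued $D\in\cD$, we can adjoin $\1_XDG$ and then apply Lemma~\ref{lem:cut} with $Y_i=\Delta$. Since $T^2/Q\to0$, this proves the following for large $M$.

\smallskip
\noindent$(*)$ \emph{There is $c=c(\ell,\varepsilon)>0$ with this property. Suppose that $T\leq cN^{d-1}$, and that the map $G\mapsto(G_i)_{i=1}^T$, where $G_i=\1_\Delta\,(DG)(\cdot+l_i)$, is bounded below on $H$. Then $H$ reduces at bounded cost to $\{\sum G_i(\cdot-p_i):G\in H\}$ for all $p$ in a nonempty open set. The sets $\Delta+p_i$ are disjoint and lie in $R(4/N,O(T/Q))$. The same holds, with the same $p$, if a constant invertible matrix is first applied to $(G_i)$.}

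\subsection{}\label{sec:first}
We now define the objects which record the progress of the proof. A \emph{folding} is an even map $\psi$ into $\R^d$, defined on a symmetric cube containing $S$ in its interior, and of the following form. The cube is divided into finitely many rectilinear sets $X_\gamma$, and on $X_\gamma$ the map agrees with the \emph{branch} $\gamma(x)=\pm x+t_\gamma$.

Let $F$ be a slanted facet. For almost every $x\in F$, the map $\psi$ is affine near both $x$ and $x-\tau_F$. Call such a point \emph{matched} if $\psi(x+w)=\psi(x-\tau_F+w)$ for all small $w$. Let $Z_F$ be the closure of the set of unmatched points, so that $Z_{-F}=-Z_F$. Let $Z$ be the set of all points equivalent to a point of $\bigcup Z_F$. It is a symmetric finite union of admissible polytopes, and it differs from $\bigcup Z_F$ by a set of dimension at most $d-2$.

A \emph{model} over $\psi$ consists of the following data. First, a family of subspaces $W_u\subset\C^r$, $u\in\R^d$, which is constant on the cells of a finite arrangement of hyperplanes parallel to facets, and is zero on the unbounded cells. Second, a symmetric rectilinear neighborhood $U$ of $Z$, and linear functionals $\varphi_x=\varphi_{-x}$ on $W_{\psi(x)}$ for $x\in S\cap U$. We require:
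\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $\dim W_u-\frac12\#(S\cap\psi^{-1}(u))$ is rectilinear, and $0<\int\dim W\leq\mes I$.
\item For almost every $u$, the functionals $\varphi_x$ with $x\in S\cap U\cap\psi^{-1}(u)$, one from each pair $\pm x$, are linearly independent.
\item For each branch $\gamma$ and each $x_0\in Z$ there is a functional $\varphi_{\gamma,x_0}$ on $\C^r$ such that, for almost every $x$ near $x_0$, its restriction to $W_{\gamma(x)}$ is $\varphi_x$ if $x\in S\cap X_\gamma$, and is zero otherwise.
\end{enumerate}
One should think of $\varphi_x$ as the value at $x$ of a function on $S$. Near a matched point $x$ and near $x-\tau_F$, the polytope occupies complementary half-spaces. So by (a), the jumps of $\dim W$ across slanted hyperplanes come only from the sets $Z_F$.

For $p=(p_1,\dots,p_r)$ let $H(W,p)$ be the space of the functions $\sum G_i(\cdot-p_i)$, where $G$ runs over the square integrable sections of $W$. The model is \emph{attained at cost $c$} if there is a nonempty open set of $p$ for which the $r$ translated supports are disjoint compact sets, and $H_0$ reduces to $H(W,p)$ at cost $c$. Here $H_0$ is the space of Lemma~\ref{lem:reduction}, which we now construct.

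Fix a slanted form $\ell$ with integer coefficients which is constant on no facet, and take $e=v$. Then the lattices of Lemma~\ref{lem:lattice} contain $\Z^d$. Let $\psi_0$ be the projection onto the fundamental domain $\Delta$ of $L^\pm$.

\begin{lemma}\label{lem:first}
For any $E,\delta,\varepsilon$ and all large $M$, there is a set $\Lambda_0$ as in Lemma~\ref{lem:reduction} for which a model over $\psi_0$ is attained at bounded cost.
\end{lemma}

\begin{proof}
Identify the vector $c(l)=g(u+l)$, $l\in L$, with the polynomial $\sum c(l)e^{-2\pi i\ip lt}$. Consider the functionals
\[
\vartheta_{j,l}(c)=\sum_{m\in\Z^d}p_{0j}(l+m)\,c(l+m),\qquad 0\leq j\leq s,\quad l\in L/\Z^d.
\]
They vanish on the multiples of $q$. Since $\nu>s$, they are independent on the vectors supported in $\Omega-u$. Those with $j<s$ vanish exactly when the $\Theta_{0j}g$, $j<s$, vanish on $u+L$, and in this case $\vartheta_{s,l}(c)=\Theta_{0s}g(u+l)$.

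Let $V_u^0\subset\C[L]/(q)$ be the image of the vectors supported in $S-u$ and annihilated by all $\vartheta_{j,l}$ with $j<s$. By \eqref{eq:div},
\[
\dim V^0_u=\#(S\cap(u+L))-\#(\Omega\cap(u+L))-s/\det L.
\]
By Lemma~\ref{lem:lattice} there are positive integers $n_1$ and $T=o(N^{d-1})$ such that, for every $u$, we have $T/2\leq\dim V_u^0-n_1\leq T$, and at most $T/2$ points of $u+L$ lie on slanted facets. By compactness, the last bound persists for a neighborhood $U$ of the slanted facets. By \eqref{eq:A} we can take $U$ disjoint from $A+\Omega$. Then the coordinates $c(l)$ with $u+l\in S\cap U$ are well defined and independent on $V_u^0$.

Evaluations at points of the connected analytic manifold $\Sigma$ separate $\C[L]/(q)$. Hence evaluation at generic $t_1,\dots,t_{n_1}\in\Sigma$ has maximal rank on each of any finitely many given subspaces of finite dimension. For $u$ in a bounded set, we apply this to two subspaces of $V_u^0$. The first is the joint kernel of the coordinates just mentioned, which has dimension at least $n_1$. The second is the joint kernel of $\vartheta_{s,l_1},\dots,\vartheta_{s,l_T}$, which has dimension at most $n_1$. It follows that the $n_1$ evaluations are independent on $V_u^0$. On their joint kernel $V_u$ the coordinates in $S\cap U$ remain independent, and $\vartheta=(\vartheta_{s,l_i})_{i=1}^T$ is injective.

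Put $\Lambda_0=\bigcup_j(t_j+L^*)$. The values of $\widehat g$ on $t_j+L^*$ are, up to a constant factor, the Fourier coefficients of the $L$-periodization of $g(x)e^{-2\pi i\ip{t_j}x}$. Only finitely many fibers occur, so the hypotheses of Lemma~\ref{lem:reduction} on $\Lambda_0$ hold. Because $g(-x)=\overline{g(x)}$, the quotient $K/q\cE(\Omega)$ is the space of all square integrable sections of $V$ over $\Delta$.

Let $W_u=\vartheta(V_u)$ for $u\in\Delta$, and $W_u=0$ otherwise. For $x=u+l$ with $u\in\Delta$, let $\varphi_{\pm x}$ correspond to $c(l)$. Then (a) and (b) hold. Since $S$ is closed, $V_u\subset V_{u_0}$ for $u$ near any given $u_0$. The coordinate $c(l)$ on $V_{u_0}$ factors through $\vartheta$, which gives (c). The model is attained by $(*)$, with $D$ the identity.
\end{proof}

\subsection{}
The next lemma lets us change the lattice. The new lattice need not be commensurable with the previous ones.

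\begin{lemma}\label{lem:fold}
Given a slanted form $\ell$ and $\varepsilon\leq\frac1{10}$, there is $a_0>0$ with the following property. Suppose that a model over $\psi$ is attained, and that $a\leq a_0$, where $a$ is the total area of the sets $Z_F$ over the facets $F$ on which $\ell$ is constant. Let $L$ be given by Lemma~\ref{lem:lattice} for any $e,E,\delta$, and let $\pi$ be the projection onto its fundamental domain $\Delta$. Then for large $M$ a model over $\pi\circ\psi$ is attained at bounded extra cost. It is obtained from $(*)$ with $T\leq C(a+o(1))N^{d-1}$, where $C$ depends only on $S$.
\end{lemma}

\begin{proof}
We first note a fact about convolutions. Let $V$ be a finite-dimensional space of finitely supported functions on $L$, and let $Y\subset L$ be finite. Then the map $c\mapsto(k*c)|_Y$ has maximal rank on $V$ for a generic kernel $k$ with large finite support. Indeed, if the rank is not maximal, take $c\neq0$ in the kernel of the map and $b\neq0$ annihilating its range. Choose a character $\chi$ of $L$ with $\chi*c\neq0$ and $\sum_Yb\chi\neq0$. Adding to $k$ a small multiple of $\chi$, suitably truncated, increases the rank.

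Matched points remain matched, so the sets $Z_F$ do not grow. By \eqref{eq:count}, for every $u$ there are at most $(a+o(1))N^{d-1}$ pairs $(x,\gamma)$ with $x\in Z\cap X_\gamma$ and $\gamma(x)\in u+L$. After shrinking $U$, the same holds with $U$ in place of $Z$. By (c) we may also assume that the $\varphi_x$ are restrictions of finitely many functionals.

The jumps of the section function of $\dim W$ add up to at most $a$, so \eqref{eq:disc} applies to $\dim W$. Choose $\mu\geq2$ of size $(2a+o(1))N^{d-1}$, with the $o(1)$ term tending to zero slowly enough. Let $B\subset I$ be a box of measure $\int\dim W-\mu\det L$, cut off from $I$ by one move (R3). Then almost everywhere
\[
\mu/2\leq\sum_{l\in L}\dim W_{u+l}-\#(B\cap(u+L))\leq2\mu,
\]
and at most $\mu/2$ of the functionals $\varphi_x$ lie over $u+L$.

As $M\to\infty$ the lattice becomes dense, so we can choose all the $p_i$ in $L$. Then $H(W,p)$ is described by independent conditions on the cosets of $L$. Its fiber $V_u^0=\{(g(u+l))_{l\in L}\}$ is a copy of $\bigoplus_lW_{u+l}$. Choose a convolution $D_0$ on $L$ which, for almost every $u$, maps the joint kernel of the $\varphi_x$ in $V_u^0$ onto $\C^{B\cap(u+L)}$. Only finitely many cases occur, so a generic $D_0$ will do. By (R4) we pass to the kernel of $g\mapsto(D_0g)|_B$. Its fibers $V_u$ have dimension between $\mu/2$ and $2\mu$, and the $\varphi_x$ are still independent on them.

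Through a given point $u_0$ there passes only one hyperplane parallel to a given facet. So near $u_0$ the space $V_u$ takes a number of values bounded in terms of $S$. Their sum $V^+_{u_0}$ has dimension at most $T=\lceil C\mu\rceil$. Choose a convolution $D$ such that $\vartheta(c)=((Dc)(l_i))_{i=1}^T$ is injective on each of the finitely many spaces $V^+_{u_0}$, $u_0\in\Delta$. Put $W'_u=\vartheta(V_u)$ on $\Delta$ and $W'_u=0$ elsewhere, and transport the $\varphi_x$ by $\vartheta$. Then (a) and (b) hold. If $a_0$ is small, then $W'$ is attained by $(*)$.

To check (c), fix a new branch $\gamma'$ and $x_0\in Z$ with $u_0=\gamma'(x_0)\in\Delta$. (If $u_0\notin\Delta$, the zero functional will do.) The translated supports are disjoint and compact. Hence, for $u$ near $u_0$, each $G_i(u+l)$ is either identically $g(u+l+p_i)$ or identically zero. So the sum of $\varphi_{\gamma,x_0}(G(u+l))$ over the old branches $\gamma=\gamma'+l$, $l\in L$, is a functional of $(g(u+l))_l$ which does not depend on $u$. It has the required values on $V_u$ when $u=\gamma'(x)\in\Delta$, and its restriction to $V_{u_0}^+$ factors through $\vartheta$.
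\end{proof}

\subsection{}
We now show that a facet can be matched completely once its unmatched area is small. Let $F$ be a slanted facet and let $\ell$ be constant on $F$. The set
\[
\cH(\psi)=\{\ell(\gamma(x)):\ x\in X_\gamma,\ x\text{ is equivalent to a point of }F\},
\]
where $\gamma$ runs over all the branches, is finite. Let $\varrho$ be the dimension of its span over $\mathbb Q$.

\begin{lemma}\label{lem:glue}
There is $a_1>0$, depending only on $S$, with the following property. Suppose that a model over $\psi$ is attained and that $\area Z_F\leq a_1$. Then, after at most $\varrho+1$ applications of Lemma~\ref{lem:fold} and one more reduction of bounded cost, a model with $Z_F=\emptyset$ is attained, and none of the other sets $Z_{F'}$ grows. The new vectors $t_\gamma$ lie in the group generated by the old ones, by $\cT$, and by the lattices used.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $\cH(\psi)=\{0\}$.} Suppose that $0\neq\eta_1\in\cH(\psi)$. Apply Lemma~\ref{lem:fold} with this $\ell$, with $\varepsilon=\frac1{10}$, $e=\eta_1v$, $E=\cH(\psi)v$, and with a small $\delta$. By \eqref{eq:Delta}, each $\eta\in\cH(\psi)$ is replaced by its difference $\eta'$ from the nearest multiple of $\eta_1/Q$. We have $|\eta'|\leq\delta|\eta_1|/Q$ and $\eta_1'=0$.

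If $\sum c_\eta\eta=0$ is an integer relation, then $\sum c_\eta\eta'$ is a multiple of $\eta_1/Q$, so it vanishes as soon as $\delta\sum|c_\eta|<1$. Choose $\delta$ so that this holds for a basis of the relations. Then all relations persist, and $\varrho$ decreases. After at most $\varrho$ such steps, $\cH(\psi)=\{0\}$. If $\varrho=0$ from the start, we apply Lemma~\ref{lem:fold} once with $e=v$, which preserves this. In either case the current model comes from $(*)$ with $T\leq Ca_1N^{d-1}$, and with $T^2/Q$ as small as we wish. We may assume that $Z_F\neq\emptyset$.

\emph{Step 2: the new folding.} Shrink the open set of $p$ so that, for $g\in H(W,p)$, the identities $G_i=g(\cdot+p_i)$ hold on a fixed neighborhood $\Delta'$ of $\Delta$. Around each $x_0\in Z$ choose a ball of radius less than $1/N$, with the same radius throughout each class. We take it so small that it lies in $U$, that (c) holds on it, that it meets only those facets and those $X_\gamma$ which contain $x_0$, and that these branches $\gamma$ map it into $\Delta'$. Cover $Z_F$ by finitely many of the concentric balls of half the radius, with centers in $Z_F$.

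Let $\sigma$ be a small rational number, and let $\{x_j\}$ be a maximal subset of $Z_F$ which is $\sigma$-separated with respect to $|x'|_\infty$. It has $O(a_1\sigma^{1-d})$ points. Let $P_j=x_j+P$, where $P$ is a plate with parameters $\sigma$ and $h$, and $h<\sigma$ will be chosen last. The $P_j$ cover $Z_F$. Each $P_j$ lies in one of the finitely many chosen balls. Let $c_j$ be its center, and put $\cT_j=\{t:c_j+t\sim c_j\}\subset\cT$. Define
\[
O_j=\pm(P_j+\cT_j),\qquad O=\bigcup_jO_j\subset U.
\]
Outside $O$ put $\psi'=\psi$. For $x\in O$ take the first $j$ with $x\in O_j$, and let $\psi'(x)$ be the lexicographically largest point of
\begin{equation}\label{eq:cand}
P_j\cap\{\pm x-t:t\in\cT_j\}.
\end{equation}
This defines a folding $\psi'$.

Let $x$ belong to a slanted facet $F'$, and write $\tau=\tau_{F'}$. If $x-t\in P_j$, then $F'$ meets the ball around $c_j+t$. Hence $c_j+t\in F'$, and so $t-\tau\in\cT_j$. Similarly, $-x-t\in P_j$ implies $t+\tau\in\cT_j$. The same argument applies to $x-\tau\in-F'$. So for every $j$, the points $x$ and $x-\tau$ give the same set \eqref{eq:cand}, with the same signs. Consequently almost every point of $F'\cap O$ is matched, while nothing changes at the other points of $F'$. Thus $Z_F$ becomes empty, and no $Z_{F'}$ grows.

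For each $j$ and $t\in\cT_j$, let $Y$ be the set of points of $O$ with first index $j$ at which $\psi'(x)=x-t$. These \emph{pieces} $Y$ and their negatives form a partition of $O$. There are $O(a_1\sigma^{1-d})$ pieces. Each plate $\pm(P_j+t)$ meets only boundedly many others, so the complexity of the pieces is bounded in terms of $S$.

\emph{Step 3: the new model.} Let $W_u^0\subset W_u$ be the joint kernel of the $\varphi_x$ with $x\in S\cap O\cap\psi^{-1}(u)$. Define $W'$ by adding to $W^0$ one coordinate for each piece $Y$, which is free on $\psi'(S\cap Y)$ and zero elsewhere. For $\pm x\in S\cap Y$ let $\varphi'_x$ be this coordinate, and for $x\notin O$ keep the restriction of $\varphi_x$. By (b) for $W$, both (a) and (b) hold for $W'$, and $\int\dim W'=\int\dim W$. For (c), take the old $\varphi_{\gamma,x_0}$, or zero if $\gamma$ is a new branch, and add the coordinates of all pieces $Y$ such that $\psi'=\gamma$ on $Y$ or on $-Y$.

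\emph{Step 4: the model is attained.} For a piece $Y\subset P_j+t$ put $x_0=c_j+t$ and
\[
\Phi_Y(x)=\sum_{\gamma:\,x_0\in X_\gamma}\varphi_{\gamma,x_0}\big(G(\gamma(x))\big),\qquad x\in Y,
\]
where the terms with $\gamma(x)=-x+t_\gamma$ are replaced by their complex conjugates. By (c), this is $\varphi_x(G(\psi(x)))$ or its conjugate for $x\in S$, and zero for $x\notin S$. By Step 1, each $\gamma$ in the sum maps $x_0$ into $\Delta\cap\{\ell=0\}$. Since $\ell(x_j)=\ell(c_j)$, it follows that $\gamma(Y)\subset\Delta'\cap R(3/N,2h)$.

We apply Lemma~\ref{lem:cut} twice. Let $P'$ be a plate between $R(3/N,2h)$ and $R(3/N,8h)$. First adjoin a component $g_1$ made of disjoint translates of the $T$ functions $\1_{P'}\,g(\cdot+p_i)$. Condition \eqref{eq:room} holds because $a_1$, $T^2/Q$ and $h$ are small. Now $g_1$ is supported in a slab $|\ell|\leq O(Th)$, and each $\Phi_Y$ has the form $\1_YD_Yg_1$ with $D_Y\in\cD$. So we can next adjoin
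\[
\Phi g=\sum_Y\Phi_Y(\cdot-p_Y).
\]
Here the first inequality in \eqref{eq:room} holds because $a_1$ is small. The second holds for small $h$, since our bound on the number of pieces does not depend on $h$.

Drop $g_1$. By (b), the range of $\Phi$ is the whole of $L^2(\bigcup_Y((S\cap Y)+p_Y))$, and its kernel is $H(W^0,p)$. Apply (R5), translate the second component far away, and add it to the first by (R1). The result is $H(W',p')$, where $p'$ ranges over a nonempty open set.
\end{proof}

\subsection{}\label{sec:end}
We can now finish the proof of Theorem~\ref{thm:main}. The first task is to make all the unmatched areas small. We use the form $\ell$ of Section~\ref{sec:first}, and a small $\delta=\varepsilon$. Say that $\psi$ has \emph{defect} $e_F$ at $x\in F$ if the difference $\psi(x+w)-\psi(x-\tau_F+w)$ is constant for small $w$, and equal to $e_F$ or $-e_F$.

Apply Lemma~\ref{lem:first} with $E=\{\tau_F\}$. Then $\tau_F\equiv e_F\bmod L$, where $|\xi_i(e_F)|\leq\varepsilon$. If all the $\xi_i(x)$ are more than $2\varepsilon$ away from $\frac12\Z$, then $x$ and $x-e_F$ lie inside the same image of $\Delta$, so $\psi_0$ has defect $e_F$ at $x$. As $M\to\infty$, the forms $\xi_i$ grow without bound and their directions tend to that of $\pm\ell$, which is not constant on $F$. Hence the excluded points occupy a proportion at most $8d\varepsilon+o(1)$ of $F$.

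Next take a facet $F$ with $e_F\neq0$. Apply Lemma~\ref{lem:fold} with $e=e_F$, with $E$ the set of all the current defects, and with a slanted $\ell$ which is constant on no facet and satisfies $\ell(e_F)\neq0$. Here $a=0$. The same argument, applied to $\xi_i(\psi(x))$ on each branch, shows that every defect is replaced by its small residue modulo $L$, outside a further proportion $8d\varepsilon+o(1)$ of each facet. The defect of $F$ becomes zero, and zero defects stay zero. We do this for each slanted facet in turn. If $\varepsilon$ was small enough, we then have $\area Z_F\leq a_1$ for all $F$.

Now apply Lemma~\ref{lem:glue} to each slanted facet in turn. We attain a model with $Z=\emptyset$. Apply Lemma~\ref{lem:fold} once more, and call the resulting model $W$. The function $\dim W$ has no jumps across slanted hyperplanes, so it is rectilinear.

Choose generic coordinates in $\C^T$, so that each of the finitely many spaces $W_u$ projects isomorphically onto the first $\dim W_u$ coordinates. Multiply the $j$-th coordinate by $\eta^j$, as allowed by $(*)$. As $\eta\to0$, each $W_u$ tends to the span of the first $\dim W_u$ unit vectors. Hence $H(W,p)$ becomes the graph of an operator of arbitrarily small norm over
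\[
L^2\Big(\bigcup_j\big(\{\dim W\geq j\}+p_j\big)\Big).
\]
The set here is rectilinear and lies in a unit cube. By the Kozma--Nitzan theorem, $H(W,p)$ is $0$-solvable for small $\eta$.

It remains to see that $n$ could be fixed in advance. After $k$ lattices have been used, the vectors $t_\gamma$ lie in the group generated by these lattices and $\cT$. So at that stage $\varrho\leq1+\#\cT+dk$. The total number of reductions is therefore bounded in terms of $d$, $\#\cT$ and the number of facets, and each of them has bounded cost. These three numbers are not affected by the dilation of $S$. Thus we first choose $n$ larger than the total cost, then the dilation and $q$, then $a_1$ and $\varepsilon$, and finally the lattices, one after another. With these choices $H_0$ is $n$-solvable, and Lemma~\ref{lem:reduction} shows that $S$ has a Riesz basis of exponentials. \qed

\section{Remarks}\label{sec:rem}

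1.\ The $120$-cell neither multi-tiles with a lattice, nor is it a linear image of a bounded remainder set. In either case there would be a group $\Gamma_0\subset\R^4$ of rank at most $5$ such that, for each complete flag of directions, the signed count of the corresponding vertices vanishes on every coset of $\Gamma_0$. (For bounded remainder sets see \cite{GL15}.) For the flag given by a facet $F$, a pentagon in it and an edge $e$ of the pentagon, this says that
\[
(1-[\tau_F])(1+[b])(1-[e])=0
\]
in the group ring of $\R^4/\Gamma_0$, where $b$ translates $e$ to the opposite edge of $F$. It follows that $\tau_F$ or $e$ lies in the rational span of $\Gamma_0$. This cannot hold for all $F$ and $e$, since the edges of a dodecahedron generate a group of rank $6$, and the vectors $\tau_F$ generate a group of rank $8$.

2.\ The proof gives no useful estimate for the Riesz constants. The clusters of frequencies in Lemma~\ref{lem:reduction} may have to be extremely tight.

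3.\ We have not addressed the converse of Theorem~\ref{thm:main}. Nor does the theorem cover the non-convex polytopes allowed in \cite{GL14}: the division property \eqref{eq:div} uses the fact that $S$ lies between the hyperplanes of its opposite facets.

\end{document}
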